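\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EQ}{\mathrm{EQ}}
\newcommand{\ONE}{\mathrm{ONE}}
\newcommand{\NEQ}{\mathrm{NEQ}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}
\title{Approximate Counting of General Factors}
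\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $B$-factor of a graph is a set of edges in which every vertex has its degree in a prescribed set $B$. Perfect matchings, $b$-matchings and $b$-edge covers are the cases $B=\{1\}$, $[0,b]$ and $[b,\infty)$. A $B$-factor can be found in polynomial time whenever the gaps of $B$ have length at most one. We prove that approximate counting and sampling become hard much earlier. Unless $B$ is an arithmetic progression with difference $1$ or $2$, the partition function of weighted $B$-factors is $\NP$-hard to approximate within an exponential factor, even with bounded degrees and finitely many edge weights. Intervals admit an FPRAS on all graphs. So if $B$ contains two consecutive integers and $\NP\ne\RP$, there is an FPRAS exactly when $B$ is an interval. Some progressions with difference $2$ remain open.

More generally, we prove hardness for every Boolean Holant problem in which some constraint is a delta-matroid but not a strong one. The only hardness previously known for delta-matroids was a reduction from counting perfect matchings, a problem that now has an FPRAS. As a consequence we complete the classification of degree-two Boolean \#CSPs with variable weights for relations of arity at most three.

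The main step is an explicit gadget with a first-order phase transition. It simulates the ternary equality constraint by delta-matroid constraints, which cannot express it exactly.
\end{abstract}

\section{Introduction}

\subsection{\texorpdfstring{$b$}{b}-Matchings, \texorpdfstring{$b$}{b}-edge covers and general factors}

Fix a set $B\subseteq\bN=\{0,1,2,\dots\}$, and let $G=(V,E)$ be a simple graph with positive edge weights $\lambda_e$. A set $S\subseteq E$ is a \emph{$B$-factor} if $\deg_S(v)\in B$ for all $v\in V$. The partition function and the Gibbs distribution are
\[
Z:=\sum_{B\text{-factors }S}\ \prod_{e\in S}\lambda_e,
\qquad
\mu(S):=\frac1Z\prod_{e\in S}\lambda_e .
\]
In the \emph{general factor problem} each vertex $v$ may have its own set $B_v$.

The decision problem is well understood. A \emph{gap} of $B$ is a maximal run of missing integers between two elements of $B$. Building on work of Lov\'asz \cite{Lov72}, Cornu\'ejols \cite{Cor88} gave a polynomial-time algorithm for the case where all gaps have length one, and showed that longer gaps make the problem $\NP$-complete. With gaps of length one, a factor of maximum size can also be found in polynomial time \cite{DP17}.

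Approximate counting has advanced through this class one case at a time. Jerrum and Sinclair \cite{JS89} treated matchings. Huang, Lu and Zhang \cite{HLZ16} treated $b$-matchings for $b\le7$ and $b$-edge covers for $b\le2$. Chen and Gu \cite{CG24} handled every $b$ on bounded-degree graphs, and the degree bound for $b$-matchings was later removed in \cite{CCZ26}. Perfect matchings, long the main obstacle, now have an FPRAS on all graphs \cite{OAI26a,LM26}, and hence so do subgraphs with prescribed degrees.

The general factor problem with gaps of length one is solved by an extension of matching theory. It is therefore natural to ask whether counting can cover the same ground: for which sets $B$ can $B$-factors be counted approximately and sampled? We answer this for all $B$ outside one family of arithmetic progressions. The boundary is different from the one for decision.

We call a class of instances \emph{exponentially hard} if both of the following hold.
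\begin{itemize}
\item For some $c>1$, approximating $Z$ within a factor $c^n$ on $n$-vertex instances is $\NP$-hard.
\item Unless $\NP=\RP$, no polynomial-time algorithm samples from $\mu$ within total variation distance $1/2$.
\end{itemize}
Arithmetic progressions may be finite or infinite. Those with difference $1$, including sets with at most one element, are called \emph{intervals}.

\begin{theorem}[General factors]\label{thm:factors}
Let $B\subseteq\bN$.
\begin{enumerate}
\item[(a)] Suppose that $B$ is not an arithmetic progression with difference $1$ or $2$. Then there are an integer $\Delta$ and a finite set $W$ of positive rationals such that $B$-factors, on graphs of maximum degree $\Delta$ with edge weights in $W$, are exponentially hard.
\item[(b)] Suppose that $B$ is an interval, a pair $\{a,a+2\}$, the set of even numbers or the set of odd numbers. Then $Z$ has an FPRAS on all graphs with arbitrary positive rational weights. The same holds if every vertex has its own set of one of these kinds.
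\end{enumerate}
In particular, if $B$ contains two consecutive integers and $\NP\ne\RP$, then weighted $B$-factors have an FPRAS if and only if $B$ is an interval.
\end{theorem}

The main new case is part (a) for sets whose gaps all have length one. Examples are $\{0,2,3\}$, $\{0,1,3\}$ and $\bN\setminus\{1\}$; the last describes subgraphs without leaves. For longer gaps, inapproximability is expected from \cite{Cor88,McQ12}. Part (b) is a short combination of \cite{OAI26a} with the coupling of \cite{CG24}, in the form given in \cite{CCZ26}.

The weights can be traded for vertices of the perfect-matching type. Thus a very small instance of Cornu\'ejols' tractable class is already hard to count.

\begin{corollary}[Unweighted factors]\label{cor:unweighted}
General factors on unweighted graphs of maximum degree $3$, with every $B_v$ equal to $\{1\}$ or $\{0,2,3\}$, are exponentially hard.
\end{corollary}

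Theorem~\ref{thm:factors} falls short of a complete classification. It leaves open the progressions with difference $2$ that have at least three terms and are not a full parity class.

\subsection{Holant problems with delta-matroid constraints}

General factors are Holant problems. A \emph{signature} of arity $d$ is a function $f:\{0,1\}^d\to\bR_{\ge0}$, and a symmetric signature is written as the list $[f_0,\dots,f_d]$ of its values by Hamming weight. Let $\cF$ be a finite set of signatures. An instance of $\mathrm{Holant}(\cF)$ is a simple graph with positive edge weights in which each vertex $v$ applies a signature $f_v\in\cF$ to its ordered list $E_v$ of incident edges. The partition function is
\[
Z:=\sum_{x\in\{0,1\}^E}\ \prod_{v\in V}f_v(x_{E_v})\prod_{e\in E}\lambda_e^{x_e},
\]
and $\mu(x)$ is proportional to the summand.

A \emph{minor} of a signature or relation is obtained by fixing some inputs, and a \emph{twist} by complementing some inputs. Let
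\[
\cS:=\{000,\,110,\,101,\,011,\,111\}
\]
be the support of $[1,0,1,1]$. Our hardness theorem needs neither symmetry nor any condition on the nonzero values.

\begin{theorem}[Holant problems]\label{thm:holant}
Suppose that some signature in $\cF$ has a ternary minor whose support is a twist of $\cS$. Then $\mathrm{Holant}(\cF)$, with edge weights from a suitable finite set of positive rationals, is exponentially hard.
\end{theorem}

The closest earlier work is by McQuillan \cite{McQ12}. For a finite set $\Gamma$ of Boolean relations he studies the counting problem $\#\mathrm{CSP}^{\ge0}_{\le2}(\Gamma)$. In it the constraints come from $\Gamma$, each variable occurs at most twice, and each variable carries arbitrary nonnegative rational weights on its two values. This problem contains $\mathrm{Holant}(\Gamma)$.

Identify vectors with sets. A relation $R$ is a \emph{delta-matroid} if for all $X,Y\in R$ and $i\in X\sd Y$ there is $j\in X\sd Y$, possibly equal to $i$, with $X\sd\{i,j\}\in R$. Call $\Gamma$ \emph{elementary} if all its relations are conjunctions of equalities, disequalities and constants, or if all are Cartesian products of relations of arity at most two. Call $\Gamma$ \emph{monotone} if all its relations are conjunctions of implications and constants. McQuillan proves the following \cite[Theorem~1]{McQ12}.
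\begin{itemize}
\item If $\Gamma$ is elementary, there is an FPRAS.
\item If $\Gamma$ is monotone and not elementary, the problem is equivalent to \#BIS under approximation-preserving reductions.
\item If $\Gamma$ is neither, the problem is at least as hard as counting perfect matchings. If in addition some relation is not a delta-matroid, it is equivalent to \#SAT.
\end{itemize}
After \cite{OAI26a}, this gives no hardness for sets of delta-matroids in the last case. The relation $\cS$ is one of McQuillan's examples of a delta-matroid.

The \emph{parity extension} of $R$ is $\widehat R:=\{(x,|x|\bmod2):x\in R\}$. We call $R$ \emph{strong} if $\widehat R$ is a delta-matroid; see \cite{Gee96,Mur21} for this class and its exchange axiom.

\begin{theorem}[Degree-two \#CSP]\label{thm:csp}
Let $\Gamma$ be neither elementary nor monotone.
\begin{enumerate}
\item[(a)] If some relation in $\Gamma$ is not strong, then $\#\mathrm{CSP}^{\ge0}_{\le2}(\Gamma)$ has no FPRAS unless $\NP=\RP$.
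\item[(b)] If every relation in $\Gamma$ is strong and has arity at most three, then it has an FPRAS.
\end{enumerate}
\end{theorem}

With the first two items above, this classifies all sets of relations of arity at most three. Part (b) also follows from \cite{OAI26a} and the ternary matchings circuits of \cite{McQ13}; we give a direct construction.

The hardness proofs of \cite{Fed01,McQ12} build \emph{fan-out}, an equality constraint on three or more edges, from a failure of the exchange axiom. This cannot work for $\cS$, because networks of delta-matroids define only delta-matroids. We obtain fan-out in a limit, by an entropic effect.

We connect many copies of the signature through the matchings of a complete graph. The partition function then becomes a one-dimensional Gaussian integral, as in the classical formula for matching polynomials \cite{HL72,God81}. The pairs in $\cS$ alone would give a continuous phase transition. The triple, in the absence of singletons, makes it discontinuous. An empty phase then coexists with a dense one, and three outgoing edges can read off which phase is present. Phase coexistence was used as a hardness gadget in \cite{Sly10,GJ12}; in particular, Goldberg and Jerrum \cite{GJ12} tune a mean-field first-order transition for the Potts model.

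\section{Preliminaries}

Write $\EQ_k=[1,0,\dots,0,1]$ and $\ONE_k=[0,1,0,\dots,0]$ for the equality and exact-one signatures of arity $k$, and $\NEQ=\ONE_2$.

\begin{definition}[Gadget]
A \emph{gadget} over $\cF$ is a Holant instance that may also have \emph{dangling} edges, each with one endpoint. All edges carry positive real weights, and some dangling edges may be pinned to $0$ or $1$. The signature of the gadget is its partition function, viewed as a function of the unpinned dangling edges. Let $\cl{\cF}$ be the set of nonzero signatures that are limits of positive multiples of gadget signatures.
\end{definition}

\begin{observation}\label{obs:closure}
The set $\cl{\cF}$ is closed under the following operations, whenever the result is nonzero:
\begin{itemize}
\item taking positive multiples, limits and minors;
\item \emph{scaling} input $i$ by $t>0$, that is, multiplying by $t^{x_i}$;
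\item taking the signature of a gadget over $\cl{\cF}$.
\end{itemize}
Moreover, if $g\in\cl{\cF}$ has arity $k$, vanishes at $0$ and is positive on all unit vectors $e_i$, then $\ONE_k\in\cl{\cF}$.
\end{observation}

\begin{proof}
The signature of a gadget depends continuously on the signatures at its vertices. Substituting gadgets for the vertices of a simple graph gives a simple graph. This yields the closure properties. For the last claim, scale input $i$ by $t/g(e_i)$, divide by $t$, and let $t\to0$.
\end{proof}

We use three known results. Let $\alpha(G)$ denote the size of a largest independent set of $G$.

\begin{theorem}[\cite{AK00}]\label{thm:mis}
There is $\varepsilon_0>0$ such that, given a cubic graph $G$ on $n$ vertices and an integer $k$, it is $\NP$-hard to distinguish $\alpha(G)\ge k$ from $\alpha(G)<k-3\varepsilon_0n$.
\end{theorem}

\begin{theorem}[\cite{OAI26a}; see also \cite{LM26}]\label{thm:pm}
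There is an FPRAS for the number of perfect matchings of a simple graph.
\end{theorem}

Theorem~\ref{thm:pm} extends to positive rational weights by a standard construction. After clearing denominators the weights are integers. Replace an edge $uv$ of weight $w$ by an acyclic digraph of size $O(\log w)$ with exactly $w$ paths from $u$ to $v$. Split each internal node into an in-vertex and an out-vertex joined by an edge. The internal vertices can be covered in $w$ ways using both $u$ and $v$, in one way using neither, and in no other way.

A symmetric signature is \emph{log-concave} if its support is an interval and $f_k^2\ge f_{k-1}f_{k+1}$ for all $k$. The next lemma is derived in \cite[Section~3]{CCZ26} from the recursive coupling of \cite{CG24}.

\begin{lemma}[\cite{CG24,CCZ26}]\label{lem:degrees}
Consider a Holant instance with $Z>0$. Suppose that every signature is symmetric, and is either log-concave with $f_0>0$ or supported on a single degree. Let $D=(D_v)_{v\in V}$ be the degree vector of a sample from $\mu$. Then every function $F$ of $D$ satisfies
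\[
\sum_{v\in V}\Var\big(\bE[F\mid D_v]\big)\le2\Var F .
\]
\end{lemma}

\section{Hardness for signatures with a gap}

Section~\ref{sec:fanout} constructs fan-out from a twist of $\cS$. Section~\ref{sec:reduction} turns fan-out into exponential hardness. The hardness results of the introduction are deduced in Section~\ref{sec:proofs}.

\subsection{Fan-out from a first-order transition}\label{sec:fanout}

\begin{proposition}[Fan-out]\label{prop:fanout}
If $\cl{\cF}$ contains a ternary signature whose support is a twist of $\cS$, then it contains $\ONE_3$ and $\EQ_3$.
\end{proposition}

We first obtain the constraints needed to express matchings.

\begin{lemma}\label{lem:matchings}
Under the hypothesis of Proposition~\ref{prop:fanout}, the set $\cl{\cF}$ contains $\ONE_k$ for every $k\ge2$. It also contains a signature whose support is exactly $\cS$.
\end{lemma}

\begin{proof}
Among the three inputs there are two that the twist treats alike: it complements both or neither. Pin the third input to the value that corresponds to $1$ in $\cS$. The resulting binary signature $h$ has support $\{10,01,11\}$ or $\{10,01,00\}$. Scale input $i$ by $t/h(e_i)$ and divide by $t$. Letting $t\to0$ in the first case, or $t\to\infty$ in the second, gives $\NEQ$.

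Attaching $\NEQ$ to an input complements it. So $\cl{\cF}$ is closed under twists and contains a signature with support $\cS$. Complementing its first input gives the support $\{100,010,001,111,011\}$, and Observation~\ref{obs:closure} yields $\ONE_3$. Larger arities follow from
\begin{equation}\label{eq:chain}
\ONE_{k+1}(x_1,\dots,x_{k+1})=\sum_{y,z}\ONE_k(x_1,\dots,x_{k-1},y)\,\NEQ(y,z)\,\ONE_3(z,x_k,x_{k+1}).\qedhere
\end{equation}
\end{proof}

Fix $g\in\cl{\cF}$ with support $\cS$ and $g(000)=1$. Its generating polynomial is
\[
\varphi(x):=\sum_{z\in\{0,1\}^3}g(z)\,x^{|z|}=1+ax^2+bx^3,\qquad a,b>0 .
\]

\begin{lemma}[Gaussian gadget]\label{lem:gaussian}
Let $N\ge1$ and $s>0$, and let $\xi$ be a centered Gaussian variable of variance $s$. Then $\cl{\cF}$ contains the ternary signature
\[
y\ \longmapsto\ \bE\big[\varphi(\xi)^N\xi^{|y|}\big].
\]
\end{lemma}

\begin{proof}
Let $K=3N+3$. Take a complete graph on $K$ vertices with all edge weights $s$, and put $\ONE_K$ on each vertex. Join each of these vertices to its own $\NEQ$ vertex, and call the other edge of that $\NEQ$ vertex a \emph{port}. All edges outside the complete graph have weight $1$.

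A vertex of the complete graph must be covered inside the complete graph exactly when its port has value $1$. Suppose that $k$ ports have value $1$. Then the sum over the internal edges is $(k-1)!!\,s^{k/2}$ for even $k$ and $0$ for odd $k$. In both cases it equals $\bE\,\xi^k$.

Attach $N$ copies of $g$ to $3N$ of the ports, and leave three ports dangling. The graph is simple, and its signature is
\[
y\ \longmapsto\ \sum_{z_1,\dots,z_N}\ \prod_{j=1}^Ng(z_j)\cdot\bE\,\xi^{|z_1|+\dots+|z_N|+|y|}=\bE\big[\varphi(\xi)^N\xi^{|y|}\big].\qedhere
\]
\end{proof}

For $\theta>0$ and even $N$, define
\[
h_\theta(x):=\log|\varphi(x)|-\theta x^2,
\qquad
\nu_{N,\theta}(dx)\propto e^{Nh_\theta(x)}\,dx ,
\]
where $\nu_{N,\theta}$ is a probability measure on $\bR$. Let $m_j$ denote its $j$th moment. Lemma~\ref{lem:gaussian} with $s=1/(2N\theta)$ shows that $[1,m_1,m_2,m_3]\in\cl{\cF}$. We now tune $\theta$ so that two phases coexist.

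\begin{lemma}[Phase coexistence]\label{lem:coexist}
There are constants $0<x_-\le x_+$ with the following property. For every $w\in(0,1)$, the set $\cl{\cF}$ contains a signature $[1,m_1,m_2,m_3]$ with
\[
w\,x_-^j\le m_j\le w\,x_+^j\qquad(j=1,2,3).
\]
\end{lemma}

\begin{proof}
Let $\psi(x):=x^{-2}\log|\varphi(x)|$. Since $\varphi$ has no linear term,
\[
\psi(x)=a+bx+O(x^2)\quad\text{as }x\to0,
\qquad
\psi(x)\to0\quad\text{as }|x|\to\infty .
\]
As $b>0$, the supremum $\theta_*$ of $\psi$ on $(0,\infty)$ exceeds $a$. It is therefore attained on a nonempty compact set $X\subset(0,\infty)$. Put $x_-=\min X$ and $x_+=\max X$.

For $x<0$ we have $|\varphi(x)|<\varphi(|x|)$, and so $\psi(x)<\theta_*$. Hence $h_{\theta_*}\le0$, with equality exactly on $\{0\}\cup X$. Also $h_{\theta_*}(x)/x^2\to-\theta_*$ as $|x|\to\infty$. So for each open set $U\supseteq\{0\}\cup X$ there is $c_U>0$ with
\begin{equation}\label{eq:outside}
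h_{\theta_*}(x)\le-c_U(1+x^2)\qquad\text{for all }x\notin U .
\end{equation}
Integrating over a small neighborhood of $0$ shows that
\begin{equation}\label{eq:norm}
\int e^{Nh_\theta(x)}\,dx\ge e^{-o(N)},
\end{equation}
uniformly for $\theta$ in a bounded set.

\paragraph{Balancing the phases.}
Let $p_N(\theta):=\nu_{N,\theta}\big((x_-/2,\infty)\big)$, a continuous function of $\theta$. Fix a small $\eta>0$.

For $\theta=\theta_*+\eta$ we have $h_\theta(x)\le-\eta x^2$. By \eqref{eq:norm}, $p_N(\theta)\to0$.

For $\theta=\theta_*-\eta$ we have $h_\theta(x_-)=\eta x_-^2$, while $h_\theta\le\eta x_-^2/4$ on $[-x_-/2,x_-/2]$. On $(-\infty,-x_-/2]$, inequality \eqref{eq:outside} gives $h_\theta(x)\le-c(1+x^2)$ for some $c>0$, once $\eta$ is small enough. Hence $p_N(\theta)\to1$.

This holds for all small $\eta$. By the intermediate value theorem there are $\theta_N\to\theta_*$ with $p_N(\theta_N)=w$ for all large even $N$.

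\paragraph{Passing to the limit.}
Fix an open set $U\supseteq\{0\}\cup X$. For large $N$, \eqref{eq:outside} gives $h_{\theta_N}(x)\le-c_U(1+x^2)/2$ outside $U$. Together with \eqref{eq:norm}, this implies
\[
\int_{\bR\setminus U}(1+|x|^3)\,\nu_{N,\theta_N}(dx)\longrightarrow0 .
\]
So a subsequence of $\nu_{N,\theta_N}$ converges weakly, together with its first three moments. The limit has mass $1-w$ at $0$ and mass $w$ on $X$. Its moments satisfy the stated bounds, and the corresponding signature lies in $\cl{\cF}$ by Observation~\ref{obs:closure}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fanout}]
Lemma~\ref{lem:matchings} gives $\ONE_3$. Take the signature of Lemma~\ref{lem:coexist} and scale each input by $m_3^{-1/3}$. The result is
\[
\big[\,1,\ O(w^{2/3}),\ O(w^{1/3}),\ 1\,\big],
\]
where the constants depend only on $x_-$ and $x_+$. It tends to $\EQ_3$ as $w\to0$.
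\end{proof}

\subsection{From fan-out to exponential hardness}\label{sec:reduction}

The signatures in $\cl{\cF}$ are only limits, and gadgets may use pins. The next reduction tolerates a constant error in each gadget and removes the pins. It therefore needs just two fixed gadgets.

\begin{proposition}\label{prop:reduction}
Suppose that $\cl{\cF}$ contains $\ONE_3$, and contains $\EQ_k$ for some $k\ge3$. Then $\mathrm{Holant}(\cF)$, with edge weights from a suitable finite set of positive rationals, is exponentially hard.
\end{proposition}

\begin{proof}
Let $\varepsilon_0$ be as in Theorem~\ref{thm:mis}, and fix $\Lambda\ge2$ with $\Lambda^{\varepsilon_0}\ge2^{12}$.

\paragraph{The two gadgets.}
Choose gadgets that approximate $[1,0,\dots,0,\Lambda]$, of arity $k$, and $\ONE_3$. Unpin each pinned edge, giving it a very large weight if it was pinned to $1$ and a very small weight if it was pinned to $0$. Then perturb all weights to rationals.

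We obtain gadgets $A$ and $C$ without pins. After multiplication by a positive rational constant, the signature of each is within $\ell_1$ distance $1/\Lambda$ of
\[
(\text{its target signature})\cdot\mathbf 1\{\text{the formerly pinned edges take their prescribed values}\}.
\]
We include these constants in the signatures, which changes partition functions by a known factor.

Call three of the $k$ inputs of $A$, and two of the three inputs of $C$, the \emph{main} edges. All other dangling edges are \emph{spare}. Let $M$ bound the number of spare edges in either gadget.

\paragraph{The instance.}
Given a cubic graph $G$ on $n$ vertices, place a copy of $A$ on each vertex and a copy of $C$ on each edge. Join their main edges according to the incidences of $G$. This network has $5n/2$ gadgets and $3n$ joining edges.

Take $2M$ copies of the network, indexed by $\{L,R\}\times\mathbb Z_M$. For each gadget and each $i$, join its $i$th spare edge in copy $(L,j)$ to the $i$th spare edge of the same gadget in copy $(R,j+i)$. When two dangling edges are joined, their weights are multiplied.

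Any two gadgets are joined by at most one edge, so the resulting graph is simple. It has $O(n)$ vertices and no dangling edges, and its weights come from a fixed finite set. Let $Z$ be its partition function, and put $\alpha=\alpha(G)$.

\paragraph{Lower bound.}
Fix a maximum independent set $I$, and use the following assignment in every copy. The $k$ inputs of the gadget at $v$ are all $1$ if $v\in I$, and all $0$ otherwise. The third input of an edge gadget is $1$ exactly when neither endpoint lies in $I$. Formerly pinned edges take their prescribed values.

Joined spare edges receive equal values, and every gadget contributes at least half of its target value. Hence
\begin{equation}\label{eq:lower}
Z\ge\big(2^{-5n/2}\Lambda^{\alpha}\big)^{2M}.
\end{equation}

\paragraph{Upper bound.}
Summing over the two ends of each spare edge independently can only increase $Z$, and it decouples the $2M$ copies. After this summation, $A$ is at most $2\Lambda$ when its main edges are $111$, and at most $2$ otherwise. Likewise, $C$ is at most $1/\Lambda$ when its main edges are $11$, and at most $2$ otherwise.

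Given values of the $3n$ main edges in one copy, let $U$ be the set of vertices of $G$ that see $111$. Let $e(U)$ be the number of edges inside $U$. This assignment has weight at most
\[
2^{5n/2}\Lambda^{|U|-e(U)}.
\]
Deleting one endpoint of each edge inside $U$ leaves an independent set, so $|U|-e(U)\le\alpha$. Therefore
\begin{equation}\label{eq:upper}
Z\le\big(2^{6n}\Lambda^{\alpha}\big)^{2M}.
\end{equation}

\paragraph{Conclusion.}
By \eqref{eq:lower}, \eqref{eq:upper} and the choice of $\Lambda$,
\[
\left|\frac{\log Z}{2M\log\Lambda}-\alpha\right|\le\frac{\varepsilon_0n}{2}.
\]
An approximation of $Z$ within a factor $\Lambda^{M\varepsilon_0n}$ thus determines $\alpha$ up to $\varepsilon_0n$. The instance has $O(n)$ vertices, so Theorem~\ref{thm:mis} gives the first part of exponential hardness.

Now consider the configurations in which every copy has $|U|-e(U)<\alpha-\varepsilon_0n$. Their total weight is at most $(2^{6n}\Lambda^{\alpha-\varepsilon_0n})^{2M}$. By \eqref{eq:lower}, this is an exponentially small fraction of $Z$. So a sample within total variation distance $1/2$ of $\mu$ yields, with probability $1/2-o(1)$, an independent set of size at least $\alpha-\varepsilon_0n$. This solves the problem in Theorem~\ref{thm:mis} with one-sided error.
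\end{proof}

\subsection{Proofs of the hardness results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:holant}]
The minor lies in $\cl{\cF}$. Apply Propositions~\ref{prop:fanout} and~\ref{prop:reduction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}(a)]
A vertex of degree $d$ has the signature $f_{B,d}(x)=\mathbf 1\{|x|\in B\}$. Consider the differences between successive elements of $B$. By assumption, either some difference is at least $3$, or both $1$ and $2$ occur.

Suppose that $r$ and $r+k$ are successive elements with $k\ge3$. Pinning $r$ inputs of $f_{B,r+k}$ to $1$ gives $\EQ_k$. Pinning $r+k-1$ inputs of $f_{B,r+k+2}$ to $1$ gives a ternary signature of the form $[0,1,*,*]$, and hence $\ONE_3$ by Observation~\ref{obs:closure}. Proposition~\ref{prop:reduction} applies to $\cF=\{f_{B,r+k},f_{B,r+k+2}\}$.

Otherwise all differences are $1$ or $2$, and some $1$ is adjacent to a $2$. So for some $r$, the set $B\cap[r,r+3]$ is $\{r,r+2,r+3\}$ or $\{r,r+1,r+3\}$. Pinning $r$ inputs of $f_{B,r+3}$ to $1$ gives $[1,0,1,1]$ or $[1,1,0,1]$. Both are supported on twists of $\cS$, so Theorem~\ref{thm:holant} applies.
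\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
Theorem~\ref{thm:holant} for $[1,0,1,1]$ gives exponential hardness on cubic graphs with $B=\{0,2,3\}$ and finitely many rational weights. It remains to simulate each weight exactly by unweighted vertices with degree set $\{1\}$.

A path through two such vertices is an equality wire. Join two $\ONE_{p+1}$ vertices by $p$ such wires, leaving one dangling edge on each. The signature is $[p,0,1]$, and attaching $\NEQ$ at both ends gives $[1,0,p]$. Two of these gadgets in series give $[q,0,p]$ for any positive integers $p$ and $q$, which is $q$ times an edge of weight $p/q$. Finally, \eqref{eq:chain} reduces all degrees to at most $3$.

The number of vertices grows by a constant factor and the partition function by a known factor. The distribution on the original edges is unchanged.
\end{proof}

\section{An FPRAS for intervals}

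We sample the degree vector by a Markov chain, and evaluate its transition probabilities with Theorem~\ref{thm:pm}. Let every $B_v$ be an interval, with $n=|V|\ge2$ and $Z>0$. Let $Z(d)$ be the total weight of the subgraphs with degree vector $d$. The degree vector $D$ of a random factor has the law
\[
\pi(d)=Z(d)/Z,\qquad d\in\prod_{v}B_v .
\]
The \emph{pair chain} picks two distinct vertices uniformly at random and resamples their degrees from $\pi$, given all other degrees.

\begin{lemma}\label{lem:pair}
The pair chain has spectral gap at least $1/\binom n2$.
\end{lemma}

\begin{proof}
The indicator of $[a,b]$ is the limit, as $\varepsilon\to0$, of the signatures $f_k=\varepsilon^{\max(a-k,0)}\mathbf 1\{k\le b\}$. These are log-concave with $f_0>0$. Both sides of the inequality in Lemma~\ref{lem:degrees} are continuous in the law of $D$. So the inequality holds for $\pi$, and also for $\pi$ conditioned on the degrees of any set of vertices.

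Fix a function $F$ of $D$. Let $\mathcal V_k$ be the average of $\bE\Var(F\mid D_{V\setminus U})$ over all sets $U$ of $k$ vertices. Under any conditioning on $D_{V\setminus U}$, the law of total variance and Lemma~\ref{lem:degrees} give
\[
\sum_{v\in U}\bE\Var(F\mid D_v)\ge(k-2)\Var F .
\]
Averaging yields $\mathcal V_{k-1}\ge\frac{k-2}{k}\mathcal V_k$ for $k\ge3$. Hence $\mathcal V_2\ge\mathcal V_n/\binom n2$. Here $\mathcal V_2$ is the Dirichlet form of the pair chain, and $\mathcal V_n=\Var_\pi F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factors}(b)]
We first reduce to intervals. A vertex with a parity constraint and degree more than $3$ can be split into a path of degree-$3$ vertices with parity constraints. On at most three edges, a parity constraint is an interval or a pair $\{a,a+2\}$. For a vertex $v$ with $B_v=\{a,a+2\}$, attach a triangle $vpq$ and set $B_p=B_q=\{1\}$ and $B_v=\{a+2\}$. Give all new edges weight $1$. In both steps each factor extends uniquely, so $Z$ is unchanged.

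Next, $Z(d)$ has an FPRAS by Tutte's construction \cite{Tut54}. Replace each edge $e=uv$ by two vertices $e_u,e_v$ joined by an edge of weight $1/\lambda_e$. Replace each vertex $v$ by $d_v$ copies, adjacent with weight $1$ to all the vertices $e_v$. The total weight of perfect matchings is
\[
Z(d)\,\prod_vd_v!\ \prod_e\lambda_e^{-1},
\]
and Theorem~\ref{thm:pm} approximates it.

In polynomial time we can find a factor or certify that $Z=0$ \cite{Cor88}. Start the pair chain at the degree vector of this factor. The chain is an average of conditional expectations, so its spectrum is nonnegative. Also $\log(1/\pi(d))$ is polynomial in the input size whenever $\pi(d)>0$. By Lemma~\ref{lem:pair}, the chain mixes in polynomial time.

One step needs at most $n^2$ values $Z(d)$. Estimating each with relative error $\eta$ and failure probability $\eta/n^2$ changes the law of the step by $O(\eta)$ in total variation. So we can sample from $\pi$ to any inverse-polynomial accuracy.

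Finally we use self-reducibility \cite{JVV86}. Process the vertices in turn. At each vertex, use samples to find a degree of probability at least $1/(2n)$, estimate that probability, and fix the degree. All constraints remain intervals. At the end we have a vector $d$ and an estimate of $\pi(d)$, and $Z=Z(d)/\pi(d)$.
\end{proof}

\section{Delta-matroid relations}

\subsection{The excluded minor}

The twists of $\cS$ are the only obstruction to a delta-matroid being strong. This combinatorial fact belongs to the theory of simultaneous exchange (compare \cite{Gee96,Mur21}), and we do not claim it as new.

\begin{lemma}\label{lem:minor}
If a delta-matroid $R$ has no minor that is a twist of $\cS$, then $\widehat R$ is a delta-matroid.
\end{lemma}

\begin{proof}
We first prove the following claim: if $X,Y\in R$ and $|X\sd Y|$ is odd, then $X\sd\{j\}\in R$ for some $j\in X\sd Y$.

After twisting, assume $X=\emptyset$. Let $Y'\subseteq Y$ be minimal among the members of $R$ of odd size, and suppose that $|Y'|\ge3$. Apply the exchange axiom to $Y'$ and $\emptyset$ at any $i\in Y'$. By minimality the exchange cannot remove two elements, so $Y'\setminus\{i\}\in R$ for every $i\in Y'$. Now apply the axiom to $Y'\setminus\{i\}$ and $\emptyset$. By minimality this exchange cannot remove just one element, so $Y'\setminus\{i,j,k\}\in R$ for some distinct $i,j,k\in Y'$.

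Fix the coordinates outside $\{i,j,k\}$ as in $Y'$. The minor contains $000$, $111$ and all vectors of weight two. By minimality it contains no vector of weight one. So it equals $\cS$, a contradiction. Thus $|Y'|=1$, and the claim follows.

Now let $X,Y\in R$. Their extensions differ in the parity coordinate exactly when $|X\sd Y|$ is odd, and in that case the claim gives the exchange at the parity coordinate. For $i\in X\sd Y$, the axiom for $R$ gives $X\sd\{i,j\}\in R$. There are three cases.
\begin{itemize}
\item If $j\ne i$, this is a valid exchange in $\widehat R$.
\item If $j=i$ and $|X\sd Y|$ is odd, we exchange $i$ with the parity coordinate.
\item If $j=i$ and $|X\sd Y|$ is even, we apply the claim to $X\sd\{i\}$ and $Y$. It gives $j'\in(X\sd Y)\setminus\{i\}$ with $X\sd\{i,j'\}\in R$.\qedhere
\end{itemize}
\end{proof}

\subsection{Relations of arity three}

Call a relation \emph{realizable} if it is exactly the signature of an unweighted gadget whose vertices have degree sets of the kinds in Theorem~\ref{thm:factors}(b). Realizable relations are closed under twists, since $\NEQ$ is a degree-$2$ vertex with the set $\{1\}$.

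\begin{lemma}\label{lem:four}
Every nonempty delta-matroid $Q\subseteq\{0,1\}^4$ whose members all have even size is realizable.
\end{lemma}

\begin{proof}
Suppose first that $Q$ is closed under complementation. Then it consists of some of the four complementary pairs of even sets. A single pair violates the exchange axiom. Up to a twist, two pairs form two equality wires, three pairs form the degree set $\{2\}$, and four pairs form even parity.

Otherwise, twist so that $\emptyset\in Q$ and $\{1,2,3,4\}\notin Q$. The remaining members of $Q$ are the edges of a graph $H$ on $\{1,2,3,4\}$.

Suppose that $H$ has two disjoint edges, say $12$ and $34$. By the exchange axiom, each of the four vertices has a neighbor on the other edge. So there is a perfect matching between $\{1,2\}$ and $\{3,4\}$, and $H$ contains a $4$-cycle. If $H$ has no two disjoint edges, then its edges form a star or a triangle, or there are none. In all cases $H$ is complete multipartite once its isolated vertices are removed.

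Attach each isolated coordinate to a leaf with degree set $\{0\}$. For each part $P$, an exact-one vertex followed by $\NEQ$ forces $\sum_{i\in P}x_i\le1$ and outputs this sum on one edge. Joining these edges to a vertex with degree set $\{0,2\}$ realizes $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
For (a), let $R\in\Gamma$ fail to be strong. If $R$ is not a delta-matroid, apply \cite[Theorem~1]{McQ12}. If it is, then Lemma~\ref{lem:minor} gives a minor that is a twist of $\cS$, and Theorem~\ref{thm:holant} applies.

For (b), we may assume that all relations are nonempty. Pad each $R$ to arity three with coordinates fixed to $0$. Lemma~\ref{lem:four} realizes $\widehat R$. Attaching a leaf with degree set $\{0,1\}$ to the parity edge, and leaves with degree set $\{0\}$ to the padding edges, realizes $R$.

Given an instance, replace each constraint by its gadget. A variable that occurs twice becomes an equality wire, and a variable that occurs once becomes an edge to a leaf with degree set $\{0,1\}$. Positive variable weights become edge weights after normalization. A zero weight fixes the variable, which we enforce by a leaf with degree set $\{0\}$ or $\{1\}$ at each occurrence. The result is a general factor instance on a simple graph, and Theorem~\ref{thm:factors}(b) applies.
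\end{proof}

\subsection{Further discussions}

The hardness does not rely on exact zeros. The proof of Proposition~\ref{prop:reduction} uses two fixed gadgets, whose signatures depend continuously on the entries of $\cF$. So it survives any sufficiently small perturbation of these entries. For example, $\mathrm{Holant}(\{[1,\varepsilon,1,1]\})$ is exponentially hard for all small $\varepsilon>0$ and suitable fixed weights. In contrast, a log-concave signature with $f_0>0$ gives optimal mixing of the Glauber dynamics for every fixed choice of weights \cite{CG24}.

The edge weights matter too. Without them $[1,0,1,1]$ is a Fibonacci gate, and its Holant problem can be solved exactly in polynomial time \cite{CLX08}.

Two cases remain open.
\begin{itemize}
\item The first consists of the progressions with difference $2$ not covered by Theorem~\ref{thm:factors}(b), such as $\{0,2,4,6\}$. Their generating polynomials have no cubic term to drive the transition in Lemma~\ref{lem:coexist}. Lemma~\ref{lem:degrees} does not apply either, since the signatures have internal zeros.
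\item The second, which contains the first, consists of the strong delta-matroids of larger arity. It includes matroid constraints on non-bipartite graphs. The bipartite version is matroid intersection, which has an FPRAS \cite{OAI26b,CL26}. We do not know whether the non-bipartite version does.
\end{itemize}

\end{document}
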